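\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{The range of Weierstrass representations for harmonic morphisms
on Euclidean spaces and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, near generic points, all complex-valued harmonic morphisms
on domains of $\RR^n$ for $n\le 8$. For $n\le 6$ they are given by
formulae in arbitrary holomorphic functions. On $\RR^7$, $\RR^8$ and
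$S^6$ no countable set of such formulae gives them all. Hence the
hierarchy of Weierstrass representations of Baird and Wood can be
completed up to dimension $n$ if and only if $n\le 6$.
\end{abstract}

\section{Introduction}

A map between Riemannian manifolds is a \emph{harmonic morphism} if
composition with it takes local harmonic functions to local harmonic
functions. By the theorem of Fuglede and Ishihara \cite{Fu,Is}, a
complex-valued function $\phi$ on a domain of $\RR^n$ has this property
exactly when
\begin{equation}\label{eq:hm}
\ip{\nabla\phi}{\nabla\phi}=0,\qquad \Delta\phi=0,
\end{equation}
where $\ip{\,}{\,}$ is the complex bilinear scalar product. Throughout,
$n\ge3$.

Baird and Wood \cite[Theorem 3.9]{BW} gave a hierarchy of formulae, one
in each dimension, which produce solutions of (\ref{eq:hm}) from
arbitrary holomorphic functions and are compatible with the reductions
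$\RR^n\to\RR^{n-1}$. On $\RR^{2m}$ their formula yields the submersive
solutions which are holomorphic for a Hermitian structure and have
superminimal fibres. On $\RR^{2m-1}$ it yields the reductions of these,
under a simplifying assumption. For $n=3,4$ it yields every submersive
solution, by \cite{BW1,Wo}. In higher dimensions there are others:
examples with non-superminimal fibres are found in \cite{BW2}, and
polynomial solutions are studied in \cite{Ri}.

One would like to enlarge the hierarchy until it describes \emph{all}
harmonic morphisms in every dimension. We show that this can be done up
to dimension $n$ if and only if $n\le6$, and we classify the solutions in
the first two dimensions where it fails. All statements are local, near
the points of a dense open set.

(i) For $n\le6$, all harmonic morphisms are given by the formulae of
\cite{BW} and one further formula in each of the dimensions $5$ and $6$
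(Theorem \ref{th:six}). Homogeneous data give all those on $S^{n-1}$
(Theorem \ref{th:sphere}).

(ii) On $\RR^8$, every harmonic morphism is generically holomorphic for
a local Hermitian structure. We determine the holomorphic data on
$\RR^7$ and $\RR^8$ with no hypothesis on the fibres (Theorems
\ref{th:seven} and \ref{th:eight}). A linear equation of third order
appears in dimension $7$, and the equation of infinitesimal bending in
dimension $8$.

(iii) On $\RR^7$, $\RR^8$ and $S^6$, no countable set of
integration-free formulae gives all harmonic morphisms, however many
arbitrary functions, variables and derivatives they contain (Theorems
\ref{th:main} and \ref{th:sphere}).

Statement (iii) rules out, for every $n\ge7$, a complete representation
which descends through the reductions as in \cite{BW}. We do not decide
whether a single $\RR^n$ with $n\ge9$ has one which fails to descend.

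The use of the Hessian to integrate (\ref{eq:hm}) is known from work on
the wave and eikonal equations \cite{Co,CG}; see also \cite{HL}, and
\cite{BE} for polynomials with nilpotent Hessian in few variables. The
model for (iii) is Hilbert's theorem that $z'=(y'')^2$ has no
integration-free general solution \cite{Hi}, and Cartan's treatment of it
\cite{Ca}. We carry their comparison of highest derivatives over to
functions of several variables.

\section{Holomorphic harmonic morphisms and rulings}\label{sec:rul}

Harmonic morphisms are real-analytic, so we complexify. A
\emph{solution} is a non-constant holomorphic function on a domain of
$\CC^n$ which satisfies (\ref{eq:hm}). The word \emph{generically} means
that we work locally and discard, finitely many times, a proper analytic
subset. Such a subset is nowhere dense in $\RR^n$ as well.

Let $S$ be a holomorphic field of nilpotent symmetric matrices of
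constant Jordan type. Similar complex symmetric matrices are
orthogonally similar. Hence there is a local holomorphic frame made of
mutually orthogonal \emph{chains} $a_0,\dots,a_{l-1}$ with
\[
Sa_i=a_{i-1}\quad(a_{-1}=0),\qquad \ip{a_i}{a_j}=\delta_{i+j,\,l-1}.
\]
Put $E=\sum_j(\operatorname{im}S^j\cap\ker S^{j+1})$. It is spanned by
the $a_i$ with $2i\le l-1$, and $E^\perp$ by those with $2i<l-1$. Thus
$SE\subset E^\perp\subset E$.

\begin{lemma}\label{le:hess}
Let $f$ be holomorphic on a domain of $\CC^k$, $k\le6$, with $S=\Hess f$
nilpotent of constant Jordan type. Then $E$ is tangent to a foliation by
affine subspaces, and $f$ is affine on each leaf.
\end{lemma}

\begin{proof}
Adding variables on which $f$ does not depend, we assume $k=6$. For frame
vectors put $\Gamma(u;v,w)=\ip{\nabla_uv}{w}$, which is skew in $v,w$.
Since $SE\subset E^\perp$, it suffices to prove that
\begin{equation}\label{eq:goal}
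\Gamma(u;v,w)=0\qquad(u,w\in E,\ v\in E^\perp).
\end{equation}
Write $uvw$ for the third derivative of $f$ evaluated on $u,v,w$. It is
symmetric, and
\begin{equation}\label{eq:C}
uvw=\Gamma(u;Sv,w)-\Gamma(u;v,Sw).
\end{equation}
In particular, if $d$ is a frame vector in $\ker S$,
\begin{equation}\label{eq:G}
\Gamma(u;a_i,d)=ua_{i+1}d,\qquad 2\Gamma(u;a_i,a_{i+1})=ua_{i+1}^2 .
\end{equation}
Let $a,b$ be chains, possibly equal, and let $N$ be less than both
lengths. Summing (\ref{eq:C}) gives $\sum_{i+j=N}a_ib_j=0$, meaning that
this holds after multiplication by any third vector. So the product of
two vectors of $\ker S$ is zero and, as far as the length of $a$ allows,
\begin{equation}\label{eq:rel}
a_0a_1=0,\quad a_1^2=-2a_0a_2,\quad a_1a_2=-a_0a_3,\quad
a_2^2=-2a_0a_4-2a_1a_3 .
\end{equation}
Finally, if $\Gamma(u;w,x)$ and $\Gamma(v;w,x)$ vanish identically,
flatness gives
\begin{equation}\label{eq:flat}
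\ip{\nabla_uw}{\nabla_vx}-\ip{\nabla_vw}{\nabla_ux}=\Gamma([u,v];w,x).
\end{equation}
We go through the Jordan types, with $a$ a longest chain.

\emph{Types with $S^2=0$.} Here $E=\ker S$, and (\ref{eq:goal}) follows
from (\ref{eq:G}).

\emph{Types $(4,2)$, $(4,1,1)$, $(3,1,1,1)$.} Let $d$ be the first
vector of any other chain. By (\ref{eq:G}) we need the vanishing, for
$u\in E$, of $ua_1^2$, of $ua_1d$ and, if $a$ has length $4$, of $ua_2d$.
This follows from (\ref{eq:rel}), because $a_0E=0$ and $d\ker S=0$.

\emph{Type $(3,3)$.} Put
$\kappa=a_1a_2b_0=-a_0a_2b_1=\frac12a_1^2b_1$. Multiplying
$a_0b_2+a_1b_1+a_2b_0=0$ by $a_1$ gives $3\kappa=0$. Hence $ua_1^2$,
$ua_1b_0=-ua_0b_1$ and $ua_2b_0$ vanish for $u\in E$. The same holds with
$a,b$ exchanged, and (\ref{eq:goal}) follows.

\emph{Type $(3,2,1)$.} Call the chains $a,b,d$. Define $\kappa$ as
before, and put $\mu=a_1b_1d$. The only components in (\ref{eq:goal}) not
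killed by the relations are $\Gamma(a_1;b_0,a_1)=-\kappa$ and
$\Gamma(a_1;b_0,d)=\mu$. By (\ref{eq:C}) and (\ref{eq:G}),
\[
\Gamma(d;a_0,b_1)=\mu,\qquad \Gamma(a_1;a_0,b_1)=3\kappa,\qquad
\nabla_{b_1}b_0\in E,
\]
and, modulo $E^\perp=\spn(a_0,b_0)$,
\[
\nabla_{a_1}a_0\equiv\nabla_da_0\equiv\nabla_dd\equiv0,\quad
\nabla_{b_1}a_0\equiv\kappa a_1+\mu d,\quad
\nabla_{a_1}b_0\equiv-\kappa a_1+\mu d .
\]
The field $[a_1,d]$ has $a_2$-component $0$ and $b_1$-component $-\mu$.
So (\ref{eq:flat}) with $(u,v,w,x)=(a_1,d,a_0,d)$ reads $\mu^2=-\mu^2$.
The field $[a_1,b_1]$ has $a_2$-component $-2\kappa$, and
$\Gamma(y;a_0,b_0)=\kappa\ip{y}{a_0}$. So (\ref{eq:flat}) with
$(a_1,b_1,a_0,b_0)$ reads $\kappa^2-\mu^2=-2\kappa^2$. Thus
$\mu=\kappa=0$.

For the last two types write $[ijk]=a_ia_ja_k$. The relations give
$[00k]=[01k]=[111]=[112]=[022]=0$ and
$-[023]=[122]=-2[113]=4[023]$. Hence $[ijk]=0$ when $i+j+k\le5$.

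\emph{Type $(5,1)$.} Let $d$ be the short chain. Put $\mu=a_2^2d$,
$A=[024]$, $B=[033]$ and $\kappa=\frac12[222]=B-A$. We have $a_ia_jd=0$
for $i+j\le3$, and $a_1a_3d=-\mu/2$. The remaining components in
(\ref{eq:goal}) are
\[
\Gamma(a_2;a_1,d)=\mu,\qquad\Gamma(d;a_1,a_2)=\mu/2,\qquad
\Gamma(a_2;a_1,a_2)=\kappa .
\]
Both $\nabla_dd$ and $\nabla_da_0$ are multiples of $a_0$, and $[a_2,d]$
has $a_4$-component $0$ and $a_3$-component $-\mu/2$. So (\ref{eq:flat})
with $(a_2,d,a_0,d)$ reads $0=\mu^2/4$. Next, $\nabla_{a_2}a_0\in
E^\perp$, while $\nabla_{a_3}a_1$, $\nabla_{a_3}a_0$ and
$\nabla_{a_2}a_1$ lie in $E$. The last two have $a_2$-components $-B$ and
$\kappa$. Also $\Gamma(y;a_0,a_1)=-A\ip{y}{a_0}$ and
$\ip{[a_2,a_3]}{a_0}=A-B$. So (\ref{eq:flat}) with $(a_2,a_3,a_0,a_1)$
reads $B\kappa=A\kappa$, that is, $\kappa^2=0$.

\emph{Type $(6)$.} Put $A=[024]$. By (\ref{eq:rel}) and
$a_0a_5+a_1a_4+a_2a_3=0$ we have $[114]=-2A$, $[123]=2A$, $[033]=-2A$
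and $[222]=-6A$. The only remaining component is
$\Gamma(a_2;a_1,a_2)=-3A$. By (\ref{eq:G}), $\nabla_{a_0}a_0$ is a
multiple of $a_0$, and the endomorphism $\nabla a_0$ of $\CC^6/\CC a_0$
is triangular with diagonal $(0,-A,2A,-A,0)$. Rescale $a_0$ so that it
is constant along its integral lines. Along these lines $R=\nabla a_0$
satisfies $R'=-R^2$, so each eigenvalue satisfies $\lambda'=-\lambda^2$.
This holds for both $\lambda$ and $-2\lambda$ only if $\lambda=0$. Hence
$A=0$.
\end{proof}

Put $m=\lfloor n/2\rfloor$. A \emph{ruling} of a solution $\phi$ is a
holomorphic foliation by open pieces of affine subspaces $x+P^\perp$,
with $P$ isotropic of dimension $m$, such that $\phi$ is constant on the
leaves. From now on $\xi=\nabla\phi$. Since $(\Hess\phi)\xi=0$, the
Hessian induces an endomorphism $S$ of $\xi^\perp/\CC\xi$. Its rank is
the rank of the Gauss map $[\xi]$ on a level set of $\phi$.

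\begin{proposition}\label{pr:rul}
The endomorphism $S$ is nilpotent. If $n\le8$, every solution generically
has a ruling. If $\phi$ is homogeneous of degree $0$, then $P$ can be
chosen constant along rays.
\end{proposition}

\begin{proof}
Take coordinates $(y,t,r)\in\CC^{n-2}\times\CC\times\CC$ in which the
quadratic form is $\ip yy+2tr$ and $\phi_r\ne0$. Write a level set as
$r=f(y,t)$. The tangent spaces of its slices $t=\text{const}$ represent
$\xi^\perp/\CC\xi$, and $S=-\phi_rH$ with $H=\Hess_yf$. Equations
(\ref{eq:hm}) become $2f_t=\ip{\nabla_yf}{\nabla_yf}$ and $\tr H=0$.
Differentiating the first twice gives $H'=-H^2$ along the straight lines
tangent to $\xi$. So $(\tr H^j)'=-j\tr H^{j+1}$, all these traces
vanish, and $H$ is nilpotent.

Generically the Jordan type is constant. Let $\hat E\subset\xi^\perp$ be
the preimage of $E$; then $\hat E^\perp\subset\hat E$. By Lemma
\ref{le:hess}, each slice is foliated by affine subspaces $L$ with
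$\hat E=TL+\CC\xi$. As $SE\subset E$, the space $\hat E$ is constant
along $L$. It is also constant along the lines tangent to $\xi$, on which
$H$ evolves as $H(1+\tau H)^{-1}$. Hence $\hat E$ is tangent to a
foliation by affine subspaces. Choose an isotropic $m$-plane
$P\supset\hat E^\perp$ as a holomorphic function of $\hat E$. The
translates of $P^\perp$ foliate each leaf and give a ruling. If $\phi$ is
homogeneous, $\hat E$ is constant along rays, and so is $P$.
\end{proof}

If $S$ has one Jordan block, or has type $(4,1)$, then
$\dim\hat E^\perp=m$. In these cases we call $P=\hat E^\perp$ the
\emph{canonical} ruling.

To describe rulings we use the charts of \cite{BW}. Take linear
coordinates $q,\bar q\in\CC^m$, and also $x^0$ if $n$ is odd, in which
the quadratic form is $q\cdot\bar q+(x^0)^2$. For a skew matrix
$M\in\Lambda^2\CC^m$ and $\beta\in\CC^m$ put
\[
w=q-M\bar q-(2x^0+\beta\cdot\bar q)\beta,\qquad
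\omega=dM+\beta\wedge d\beta,\qquad \tau=2(x^0+\beta\cdot\bar q),
\]
where $(\beta\wedge d\beta)^{ij}=\beta^id\beta^j-\beta^jd\beta^i$. If $n$
is even, omit $x^0$ and $\beta$. The linear forms $w^i$ span an
isotropic $m$-plane $P$, which we identify with $(\CC^m)^*$. After an
isometry, any ruling is locally given by
\begin{equation}\label{eq:rul}
w=c,
\end{equation}
where $M,\beta,c$ are functions of coordinates
$z=\phi,s_1,\dots,s_{m-1}$ on the leaf space. For even $n$ this is the
system of \cite[\S2]{BW} which expresses that $z$ is holomorphic for a
Hermitian structure.

Write $\pa_0=\pa/\pa z$, $\pa_a=\pa/\pa s_a$, $\omega_a=\omega(\pa_a)$
and $p=\bar q$. Then
\begin{equation}\label{eq:K}
\ip{\pa_aw^i}{w^j}=-2\omega_a^{ij},\qquad
K_a:=\pa_a(c-w)=\pa_ac+\omega_ap+\tau\,\pa_a\beta .
\end{equation}
Equation (\ref{eq:rul}) defines a foliation where $K_0,\dots,K_{m-1}$ are
independent, and $(p,\tau)$ are affine coordinates on each leaf. The next
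lemma is the formula for the Laplacian from \cite{BW,BW2}, written so as
to cover odd $n$.

\begin{lemma}\label{le:lap}
Let $M,\beta$ be functions of $u=(z,s_1,\dots,s_l)$, and let $u(x)$ solve
$l+1$ equations $G(w,u)=0$ whose total Jacobian in $u$ is invertible.
Then the gradients of $z$ and the $s_a$ lie in $P$, and
\begin{equation}\label{eq:lap}
\Delta z=-4\sum_{a\ge1}\omega_a(\nabla z,\nabla s_a).
\end{equation}
In particular, (\ref{eq:rul}) defines a solution if and only if, for all
$p$ and $\tau$,
\begin{equation}\label{eq:H}
\sum_{a=1}^{m-1}(-1)^a\,\omega_a\wedge K_1\wedge\dots\wedge
\widehat{K_a}\wedge\dots\wedge K_{m-1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian. Then $\nabla u=-J^{-1}\nabla_xG$ has components
in $P$. As $P$ is isotropic, $\Delta_xG=0$, and a second differentiation
gives $J\Delta u=-2\sum_a\ip{\pa_a\nabla_xG}{\nabla u^a}$. With
(\ref{eq:K}) this is (\ref{eq:lap}); the term $a=0$ vanishes by skewness.
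For (\ref{eq:rul}), the gradients form the basis dual to
$K_0,\dots,K_{m-1}$, so $\Delta z=0$ is (\ref{eq:H}). This equation is
polynomial in $(p,\tau)$, so it holds for all values if it holds on an
open set.
\end{proof}

\section{Completing the hierarchy}\label{sec:hier}

We first make precise what a Weierstrass representation is. The
definition is meant to be wide.

\begin{definition}\label{de:W}
A \emph{Weierstrass formula} on $\CC^n$ is a system
\begin{equation}\label{eq:W}
G\big(x,u,v,j^rh_1(u_1),\dots,j^rh_N(u_N)\big)=0
\end{equation}
for unknowns $u_j\in\CC^{n_j}$ $(n_j\ge0)$ and $v\in\CC^l$, with as many
equations as unknowns. Here $G$ is a fixed holomorphic map on an open
set, the $h_j$ are arbitrary holomorphic germs, and $j^r$ denotes the
derivatives of order at most $r$. We require the following: for every
choice of the $h_j$, and every local solution $(u(x),v(x))$ at which the
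total Jacobian in $(u,v)$ is invertible, $z=v^1(x)$ satisfies
(\ref{eq:hm}). We then say that the formula \emph{produces} $z$.

A \emph{complete Weierstrass representation} on $\RR^n$ is a countable
set of formulae such that each non-constant harmonic morphism from a
domain of $\RR^n$ to $\CC$ is produced by one of them on some non-empty
open set. A \emph{complete hierarchy up to dimension $n$} consists of one
on each of $\RR^3,\dots,\RR^n$.
\end{definition}

Relations among the arguments $u_j$ and $z$ may be included in $G$.
Functions with $n_j=0$ are arbitrary constants, so composition with an
arbitrary isometry is allowed.

Consider the following systems, in which $g,c,\gamma,\Psi$ and the
entries of $M,\beta$ not otherwise specified are arbitrary:
\begin{align*}
&(\mathrm I_n)&&M=M(z),\ \beta=\beta(z):&&\Psi(w,z)=0;\\
&(\mathrm{II}_5)&&\beta=(s,g_s),\ M^{12}=2g-sg_s,\ g=g(z,s):&&w=c(z,s);\\
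&(\mathrm{II}_6)&&M=M(z,s):&&M_s\wedge w=\gamma(z,s),\ \Psi(w,z,s)=0 .
\end{align*}
The systems $(\mathrm I_n)$ are the hierarchy of \cite{BW}.

\begin{remark}
The simplifying assumption in \cite[Theorem 3.9(b)]{BW} is not needed.
Suppose a solution of $(\mathrm I_{2m})$ is independent of $x^1$. Each
hypersurface $\Psi(\cdot,z)=0$ is then invariant under translation by
$\pa w/\pa x^1=(1,M^{12},\dots,M^{1m})$. It is therefore given by an
equation in $z$ and the $w^i-M^{1i}w^1$, $i\ge2$, which is
$(\mathrm I_{2m-1})$.
\end{remark}

We shall use one algebraic identity. If $\dim V=3$ and bivectors
$\omega_a\in\Lambda^2V$ are identified with covectors $e_a\in V^*$, then
\begin{equation}\label{eq:det}
\omega_1\wedge\omega_2p-\omega_2\wedge\omega_1p=\pm2\det(e_1,e_2,p)
\qquad(p\in V^*).
\end{equation}
The left side thus vanishes for all $p$ only if $\omega_1,\omega_2$ are
dependent.

\begin{theorem}\label{th:six}
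The systems above are Weierstrass formulae. For $n\le6$, every solution
is generically produced by one of them after an isometry.
\end{theorem}

\begin{proof}
The right side of (\ref{eq:lap}) is empty for $(\mathrm I_n)$. For
$(\mathrm{II}_5)$ we have $\omega_s=0$. For $(\mathrm{II}_6)$, the
gradients of $z$ and $s$ lie in the span of $\Psi_w$ and a covector
killed by $\omega_s=M_s$. So $\Delta z=0$ in each case.

Conversely, take a ruling (\ref{eq:rul}). If $M,\beta$ depend on $z$
alone, $(c,z)$ parametrizes a hypersurface $\Psi=0$ and we have
$(\mathrm I_n)$. This always happens for $n=3$. For $m=2$, Equation
(\ref{eq:H}) is $\omega_1=0$, which settles $n=4$. For $n=5$, in the
remaining case, $\pa_1\beta\ne0$ and we may take $\beta=(s,g_s)$. Then
$\omega_1=0$ integrates to $M^{12}=2g-sg_s$, after adding a function of
$z$ to $g$.

For $m=3$, Equation (\ref{eq:H}) is
$\omega_1\wedge K_2=\omega_2\wedge K_1$. By (\ref{eq:det}),
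$\omega_1$ and $\omega_2$ are dependent. If they are not both zero, we
can choose $s_1,s_2$ so that $\omega_1=0$, and (\ref{eq:H}) becomes
\begin{equation}\label{eq:m3}
\omega_1=0,\qquad\omega_2\wedge\pa_1\beta=0,\qquad
\omega_2\wedge\pa_1c=0 .
\end{equation}
For $n=6$ and $s=s_2$, this says that $M=M(z,s)$ and
$M_s\wedge c=\gamma(z,s)$. For fixed $(z,s)$, the point $c$ traces a
curve in this plane, which we cut out by an equation $\Psi=0$. This is
$(\mathrm{II}_6)$.
\end{proof}

In the next two theorems the data may depend on $z$, which is only a
parameter, and $K_0,\dots,K_{m-1}$ are assumed independent.

\begin{theorem}\label{th:seven}
Generically and up to isometry, the solutions on $\CC^7$ are exactly the
functions $z$ defined by (\ref{eq:rul}) with data satisfying either
$\omega_1=\omega_2=0$ or (\ref{eq:m3}). Suppose that $\omega_2\ne0$ and
that $\pa_1\beta,\pa_1^2\beta$ are independent, and normalize
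$s_1=\beta^1$. Then the first two equations of (\ref{eq:m3}) say that,
for some function $\kappa\ne0$,
\begin{equation}\label{eq:lin}
\pa_2\beta=\pa_1(\kappa\,\pa_1^2\beta),\qquad
dM=2\kappa\,\pa_1\beta\wedge\pa_1^2\beta\;ds_2-\beta\wedge d\beta .
\end{equation}
The first equation of (\ref{eq:lin}) is the integrability condition of
the second.
\end{theorem}

\begin{proof}
The first assertion was shown in the preceding proof. If $\omega_1=0$,
the definition of $\omega$ gives
$\pa_1\omega_2=2\,\pa_1\beta\wedge\pa_2\beta$; this is also the condition
for $M$ to exist, given $\beta$ and $\omega_2$. Differentiating
$\omega_2\wedge\pa_1\beta=0$ now gives $\omega_2\wedge\pa_1^2\beta=0$, so
$\omega_2=2\kappa\,\pa_1\beta\wedge\pa_1^2\beta$. The integrability
condition says that $\pa_2\beta-\pa_1(\kappa\,\pa_1^2\beta)$ is a
multiple of $\pa_1\beta$. Its first component is zero, so the multiple is
zero.
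\end{proof}

Give $\Lambda^2\CC^4\cong\CC^6$ the scalar product defined by the
exterior product. Its totally isotropic surfaces correspond to
infinitesimal bendings of surfaces in $3$-space; see \cite{Se}.

\begin{theorem}\label{th:eight}
Generically and up to isometry, the solutions on $\CC^8$ are exactly the
functions $z$ defined by $q-M\bar q=c$ with data of the following kinds.

\emph{(a)} $M$ is independent of $s_1,s_2,s_3$, and $c$ is arbitrary.

\emph{(b)} $M=M(s_1)$ and $\pa_1M\wedge\pa_2c\wedge\pa_3c=0$.

\emph{(c)} $M=M(s_1,s_2)$ is a surface whose induced metric has rank one
and kernel $\pa_1$. Writing $\pa_1M=\gamma_1\wedge\gamma_2$, we have
$c=c_0+y^1\gamma_1+y^2\gamma_2$. Put
\[
l_a=\pa_2M\wedge\gamma_a\wedge\pa_1c_0,\qquad
B_{ab}=\pa_2M\wedge\gamma_a\wedge\pa_1\gamma_b .
\]

\emph{(d)} $M=M(s_1,s_2)$ is a totally isotropic surface. Writing
$\pa_aM=\theta\wedge\gamma_a$, we have
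$c=c_0+y^0\theta+y^1\gamma_1+y^2\gamma_2$, with $y^0$ arbitrary. Put
\[
e=\theta\wedge\gamma_1\wedge\gamma_2\wedge(\,\cdot\,),\qquad
l_a=e(\pa_ac_0),\qquad B_{ab}=e(\pa_a\gamma_b).
\]

In \emph{(c)} and \emph{(d)}, the vectors $c_0,\gamma_a,\theta$ are
independent of $s_3$, the matrix $B$ is symmetric, and the only further
condition is that
\begin{equation}\label{eq:conic}
\sum_{a=1}^2l_ay^a+\frac12\sum_{a,b=1}^2B_{ab}y^ay^b=C(s_1,s_2)
\end{equation}
for some function $C$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:rul} and Lemma \ref{le:lap} we must solve
\begin{equation}\label{eq:H4}
\omega_1\wedge K_2\wedge K_3+\omega_2\wedge K_3\wedge K_1
+\omega_3\wedge K_1\wedge K_2=0,\qquad\omega_a=\pa_aM .
\end{equation}
We argue by the rank of $M$ in $(s_1,s_2,s_3)$. Ranks $0$ and $1$ give
(a) and (b).

Suppose the rank is $3$. Contracting the part of (\ref{eq:H4}) quadratic
in $p$ with $p$ gives $\omega_1p\wedge\omega_2p\wedge\omega_3p=0$. So
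every $p$ is killed by a non-zero element of $\spn(\omega_a)$. Such an
element is decomposable and has a $2$-dimensional kernel, so a curve of
them cannot account for all $p$. Hence all elements of the span are
decomposable, and the span is $\theta\wedge\CC^4$ or $\Lambda^2V$ with
$V=\ker e$ a hyperplane. The first is impossible, because its kernels all
annihilate $\theta$.

Now contract (\ref{eq:H4}) with $e$ and take the part linear in $p$. By
(\ref{eq:det}) we get $e(K_a)=e(\pa_ac)=0$ for $a=1,2,3$. Thus $\xi$ is
proportional to $e$. Differentiating $\omega_ae=0$ gives
$\omega_a\pa_be=\omega_b\pa_ae$. For $x_a=\pa_ae|_V$ this reads
$e_a\times x_b=e_b\times x_a$, with $e_1,e_2,e_3$ a basis. It forces
$x_a=\lambda_ae_a$ with $\lambda_a=-\lambda_b$ for $a\ne b$, so $x_a=0$.
After rescaling, $e$ and the linear form $e(w)$ are therefore independent
of the $s_a$. The level sets are null hyperplanes and $S=0$. Such a
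solution has another ruling, of kind (a).

Suppose the rank is $2$. Take $M=M(s_1,s_2)$ and put $k=K_3=\pa_3c\ne0$.
Then (\ref{eq:H4}) is $(\omega_1\wedge K_2-\omega_2\wedge K_1)\wedge k=0$.
By (\ref{eq:det}) in $\CC^4/\CC k$, there is a basis $v,v'$ of
$\spn(\pa_1,\pa_2)$ with $\omega_v\wedge k=0$. Separating the terms of
degree one and zero in $p$, we find that (\ref{eq:H4}) is equivalent to
the existence of a basis with
\begin{equation}\label{eq:star}
\omega_v\wedge k=0,\qquad\omega_{v'}\wedge\omega_v=0,\qquad
\omega_{v'}\wedge k\wedge\pa_vc=0 .
\end{equation}
In particular $v$ lies in the kernel of the induced metric.

If the metric has rank one, choose coordinates with $v=\pa_1$. The first
equation of (\ref{eq:star}) gives the form of $c$ in (c), and the third
becomes
\begin{equation}\label{eq:dconic}
\sum_a\pa_3y^a\Big(l_a+\sum_bB_{ab}y^b\Big)=0 .
\end{equation}
Here $B_{12}-B_{21}=\omega_2\wedge\pa_1\omega_1
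=-\pa_2\omega_1\wedge\omega_1=0$.

If the metric vanishes, $\omega_a=\theta\wedge\gamma_a$. The first
equation of (\ref{eq:star}) gives the form of $c$ in (d), with
$(\pa_3y^1,\pa_3y^2)$ proportional to $v$. The third becomes
$\sum_a\pa_3y^a\,e(\pa_ac)=0$. Contracting $\pa_1\omega_2=\pa_2\omega_1$
with $e$ gives $e(\pa_a\theta)=0$ and $B_{12}=B_{21}$, so we obtain
(\ref{eq:dconic}) again. As $B$ is symmetric, (\ref{eq:dconic}) is
equivalent to (\ref{eq:conic}).
\end{proof}

\section{The end of the hierarchy}\label{sec:end}

We show that the data in (\ref{eq:lin}) and in Theorem
\ref{th:eight}(d) contain an arbitrary function $\lambda$ of two
variables which no Weierstrass formula can vary freely.

Fix a formula (\ref{eq:W}). For $k>r$, let $\mathcal X^k$ be the manifold
of points $(x,u,v,j^kh)$ at which $G=0$ and the Jacobian is invertible.
Each $\mathcal X^{k+1}\to\mathcal X^k$ is an affine bundle. We work on a
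small connected open subset of some $\mathcal X^k$ and on its preimages,
with meromorphic functions as coefficients. A choice of $h$ gives a local
\emph{section} $x\mapsto(x,u,v,j^kh)$, and every point lies on one. The
derivatives of $z$ are holomorphic functions on the $\mathcal X^k$.

For a multi-index $I$ put
$\theta^j_I=dh_{j,I}-\sum_ah_{j,I+a}\,du_j^a$, so that
\begin{equation}\label{eq:dth}
d\theta^j_I=\sum_adu_j^a\wedge\theta^j_{I+a}.
\end{equation}
The equation $dG=0$ determines $du$ and $dv$. Hence every $1$-form is a
unique finite combination of the $dx^i$ and the $\theta^j_I$.

Let $s,t,\lambda$ be functions such that, along every section, $z,s,t$
are independent and $\lambda$ is a function of them. Complete $z,s,t$ by
$n-3$ of the $x^i$ to coordinates along the sections. Let $\pa_s,\pa_t$
be the corresponding total derivatives; they commute and annihilate $dz$
and all $\theta^j_I$. \emph{All forms are now taken modulo $dz$.}

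A $1$-form is a \emph{contact form} if it vanishes on the level sets of
$z$ in every section. It is then a unique combination of the
$\theta^j_I$. Its \emph{$j$-part} $\sum_Ic_I\theta^j_I$, if non-zero, has
an \emph{order} $o=\max|I|$ and a \emph{symbol}, the polynomial
$\sum_{|I|=o}c_IT^I$. For $Z\in\spn(\pa_s,\pa_t)$ write $Z\nu$ for the
Lie derivative of $\nu$. By (\ref{eq:dth}), $Z$ acts on each $j$-part of
a contact form separately. If $Zu_j\ne0$, it raises the order by one and
multiplies the symbol by $\sum_a(Zu_j^a)T_a$.

Call $j$ \emph{essential} if $\pa_su_j$ and $\pa_tu_j$ are independent.
In that case independent fields $Z$ give independent linear factors.
Finally, put $\delta\lambda=d\lambda-\lambda_s\,ds-\lambda_t\,dt$.

\begin{lemma}\label{le:order}
\emph{(i)} Let the $j$-part of a contact form $\nu$ have order $o$ and
symbol $\sigma$. Let $\mathcal I$ be the space of contact forms whose
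$j$-part vanishes, or has order at most $o$, or has order $o+1$ and
symbol divisible by $\sigma$. Then $d\nu$ lies in the ideal generated by
$\mathcal I$.

\emph{(ii)} Suppose the $j$-part of $\delta\lambda$ vanishes for every
essential $j$. Then the map $(\pa_s^a\pa_t^b\lambda)_{a+b\le k}$ has rank
$O(k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
(i) Differentiate $\nu$ using (\ref{eq:dth}). Every term has a factor in
$\mathcal I$. For the highest terms this factor is
$\sum_{|I|=o}c_I\theta^j_{I+a}$, with symbol $T_a\sigma$.

(ii) Modulo $ds,dt$, the differentials of the components are the forms
$\pa_s^a\pa_t^b\delta\lambda$. It suffices to bound the span of their
$j$-parts for each inessential $j$. After possibly exchanging $s$ and
$t$, some field $Z=\pa_t-\mu\pa_s$ kills $u_j$, and hence all
$\theta^j_I$. Since $[\pa_s,Z]$ is a multiple of $\pa_s$, the operator
$\pa_s^a\pa_t^b$ is a combination of the $\pa_s^iZ^l$ with $i+l\le a+b$.
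So the $j$-parts lie in the span of the $\pa_s^i\theta^j_I$ with $i\le k$
and $|I|$ at most the order of the $j$-part of $\delta\lambda$.
\end{proof}

\begin{lemma}\label{le:baire}
Let $\mathcal O$ be an open condition on finite jets of solutions. Suppose
that, where it holds, a finite jet determines functions $s,t,\lambda$ as
above, holomorphic on the manifolds $\mathcal X^k$ of any formula. Assume:

\emph{(A)} for every formula, the hypothesis of Lemma
\ref{le:order}\emph{(ii)} holds wherever $z$ satisfies $\mathcal O$;

\emph{(B)} for every $\Lambda$ in some non-empty open set of entire
functions on $\CC^2$, there is a solution satisfying $\mathcal O$ with
$\lambda=\Lambda(s,t)$.

Then there is no complete Weierstrass representation on $\RR^n$.
\end{lemma}

\begin{proof}
Suppose there is one. By adjoining constants, we may assume that the set
of germs it produces is invariant under complex isometries. For each
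formula, cover the set where $\mathcal O$ holds by countably many small
open sets. On each of them, Lemma \ref{le:order} provides a $k$ for which
the map $(\pa_s^a\pa_t^b\lambda)_{a+b\le k}$ has rank less than
$(k+1)(k+2)/2$. Its image is $\sigma$-compact and has measure zero, so it
is meagre.

Taking the $k$-jet at a point is a continuous linear surjection on the
Fr\'echet space of entire functions. By Baire's theorem, there is a
$\Lambda$ as in (B) whose jets at all points of $\mathbb Q(i)^2$ avoid all
these images. Move the corresponding solution by a complex isometry so
that its domain meets $\RR^n$. It is then produced on some open set, and
so the original solution is too. That open set contains a point with
$(s,t)\in\mathbb Q(i)^2$, which contradicts the choice of $\Lambda$.
\end{proof}

\begin{proposition}\label{pr:no7}
There is no complete Weierstrass representation on $\RR^7$.
\end{proposition}

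\begin{proof}
Let $\mathcal O$ consist of the following conditions. First, $S$ has rank
$4$, the canonical ruling lies in our chart, and $z$, $s=\beta^1$,
$t=\beta^2$ are independent. Second, $\omega(Y)\ne0$ for $Y=\pa_t$. By
(\ref{eq:det}) there is then a unique $\lambda$ such that
$X=\pa_s+\lambda\pa_t$ satisfies $\omega(X)=0$. Third,
$D=\det(b,b',b'')\ne0$, where $b=X\beta$ and a prime denotes $X$.

\emph{Proof of} (A). Identify $\Lambda^2\CC^3$ with $\CC^3$, so that
$\omega=dM+\beta\times d\beta$ and $X\omega=2\,b\times d\beta$. By
(\ref{eq:m3}), $\nu=b\cdot\omega$ is a contact form. So are the forms
$\nu_i=X^i\nu$, namely
\begin{align*}
\nu_1&=b'\cdot\omega,\qquad
\nu_2=b''\cdot\omega+2\det(b',b,d\beta),\\
\nu_3&=b'''\cdot\omega+4\det(b'',b,d\beta)+2\det(b',b,db).
\end{align*}
Write $d\beta=\rho_0b+\rho_1b'+\rho_2b''$, $\pi=b''\cdot\omega/D$ and
$\chi=\det(b,b',db)$. Modulo $\nu,\nu_1$ we have
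$\omega\equiv\pi\,b\times b'$, and so
\begin{equation}\label{eq:nu}
\nu_2=D\pi-2D\rho_2,\qquad \nu_3\equiv D'\pi+4D\rho_1-2\chi,
\end{equation}
\[
d\nu\equiv\chi\wedge\pi+2D\rho_1\wedge\rho_2
\equiv\big(3D\rho_1-\tfrac12\nu_3\big)\wedge\pi-\rho_1\wedge\nu_2 .
\]
Both $\pi$ and $\rho_1$ kill $X$, and $\pi(Y)\ne0$. Hence
$\rho_1=\mu\pi+\varepsilon$ for a function $\mu$ and a contact form
$\varepsilon$. Thus
\[
d\nu\equiv\big(3D\varepsilon-\tfrac12\nu_3+\mu\nu_2\big)\wedge\pi
-\varepsilon\wedge\nu_2\pmod{\nu,\nu_1}.
\]
Contracting with $Y$ gives
\begin{equation}\label{eq:Ynu}
Y\nu\equiv-\pi(Y)\big(3D\varepsilon-\tfrac12\nu_3+\mu\nu_2\big)
\pmod{\nu,\nu_1}.
\end{equation}
Eliminating $\varepsilon$, we obtain
\begin{equation}\label{eq:obs7}
d\nu\equiv\frac1{6D}\,X^2\nu\wedge X^3\nu\pmod{\nu,X\nu,Y\nu}.
\end{equation}

Let $j$ be essential. Suppose the $j$-part of $\nu$ is non-zero, of order
$o$. Then $\nu,X\nu,Y\nu\in\mathcal I$. The forms $X^2\nu,X^3\nu$ have
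orders $o+2,o+3$, so they are independent modulo $\mathcal I$. Hence
(\ref{eq:obs7}) contradicts Lemma \ref{le:order}(i), and the $j$-part of
$\nu$ vanishes.

Let $\mathcal N$ be the span of $ds,dt$ and the contact forms with zero
$j$-part. It is stable under $\pa_s,\pa_t$. It contains $\nu$, the
$\nu_i$ and, by (\ref{eq:Ynu}), $\varepsilon$. The contact form
$\rho_1-2\mu\rho_2=\varepsilon+\mu\nu_2/D$ is a non-trivial combination
of $ds,dt,d\beta^3$, so it is a non-zero multiple of $\delta\beta^3$.
Thus $\mathcal N$ contains the components of $d\beta$, $d\beta_s$ and
$d\beta_t$. By (\ref{eq:nu}) it contains $\pi$ and $\chi$. As
$b=\beta_s+\lambda\beta_t$, we have
\[
\chi\equiv\det(b,b',\beta_t)\,d\lambda=\tfrac12D\,\pi(Y)\,d\lambda
\pmod{\mathcal N}.
\]
So $d\lambda\in\mathcal N$, which is (A).

\emph{Proof of} (B). Let $\Lambda_s+\Lambda\Lambda_t\ne0$ at the origin.
Solve $\pa_1U=\Lambda(s_1,U)$ with $U(0,s_2)=s_2$, and put
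\[
\kappa=\Big(1+\int_0^{s_1}\pa_2U\,ds_1\Big)\Big/\pa_1^2U .
\]
By the Cauchy--Kovalevskaya theorem, solve
$\pa_2V=\pa_1(\kappa\,\pa_1^2V)$ with $V=\pa_1V=0$ and $\pa_1^2V=1$ on
$s_1=0$. Then $\beta=(s_1,U,V)$ satisfies (\ref{eq:lin}), which defines
$M$. We have $X=\pa_1$, $\lambda=\Lambda(s,t)$, and
$\kappa D=\det(b,b',\pa_2\beta)=-1$ at the origin. Take $c=b$. Then
(\ref{eq:m3}) holds, and
\[
K_1=b'+\tau b,\qquad K_2=\pa_2c+\tau\,\pa_2\beta+2\kappa(b\wedge b')p .
\]
For generic fixed $\tau$, the vector $K_2$ ranges over an affine plane
which is parallel to $\spn(b,b')$ and misses the origin. So the direction
of $K_1\times K_2$ fills an open part of the projective line $K_1^\perp$.
As $\tau$ varies it fills an open part of $\mathbb P(P)$. Generically it
is not the direction of $p$. Replacing $M$ by $M+zM_0$, for a suitable
constant $M_0$, therefore makes $K_0=M_0p,K_1,K_2$ independent. We obtain
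a solution with $\xi$ proportional to $K_1\times K_2$.

Consider the cone over the Gauss image of a level set. Its tangent space
at a generic point contains $P$. By (\ref{eq:K}), differentiation in
$s_1$ adds a vector of $P^\perp\setminus P$, because $\xi(b)\ne0$.
Differentiation in $s_2$ adds a vector outside $P^\perp$, because
$\omega_2\xi\ne0$. So $S$ has rank $4$. The plane $P/\CC\xi$ is
$S$-invariant, since $\xi$ stays in $P$ along a leaf. It is therefore
$\ker S^2$, and the ruling is canonical.
\end{proof}

\begin{proposition}\label{pr:no8}
There is no complete Weierstrass representation on $\RR^8$.
\end{proposition}

\begin{proof}
Take linear coordinates $(s,t,\lambda,s^*,t^*,\lambda^*)$ on
$\Lambda^2\CC^4$ with quadratic form $ss^*+tt^*+\lambda\lambda^*$. Let
$\mathcal O$ consist of the following conditions. First, $S$ has rank
$5$, the canonical ruling lies in our chart, and $z$ and the coordinates
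$s,t$ of $M$ are independent. Since rank $3$ would force $S=0$, the map
$M$ has rank $2$ on the level sets. Second, the curves traced by $c$ for
fixed $(z,s,t)$ have independent first, second and third derivatives.
This excludes case (c) of Theorem \ref{th:eight}, so $M(s,t)$ is totally
isotropic. Third, the binary quadratic forms $\Hess\lambda$ and
$\Hess\lambda^*$ have no common factor.

\emph{Proof of} (A). Let $T$ be the tangent plane of the surface. The
second derivatives of $M$ lie in $T^\perp$. The second fundamental form,
with values in the non-degenerate plane $T^\perp/T$, is
$(\Hess\lambda,\Hess\lambda^*)$. By the third condition it is diagonal in
some basis $X,Y$ of $\spn(\pa_s,\pa_t)$. Put
\[
A_1=XM,\qquad A_2=YM,\qquad n_1=XA_1,\qquad n_2=YA_2 .
\]
Then $XA_2,YA_1\in T$, and $A_1,A_2,n_1,n_2$ span $T^\perp$. We have
$Xn_2=YXA_2+[X,Y]A_2\in T+\CC n_2$. Hence
$\ip{n_1}{n_2}=-\ip{A_1}{Xn_2}=0$, and so $\ip{n_2}{n_2}\ne0$.

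Consider the contact forms $\alpha_i=\ip{A_i}{dM}$. Since all
$\ip{A_i}{A_j}$ vanish identically,
\begin{equation}\label{eq:al}
X\alpha_1=\ip{n_1}{dM},\quad \rho:=Y\alpha_2=\ip{n_2}{dM},\quad
Y\alpha_1+X\alpha_2\in\spn(\alpha_1,\alpha_2).
\end{equation}
Now work modulo $\alpha_1,\alpha_2,X\alpha_1,Y\alpha_1$. Then
$dM-\rho\,n_2/\ip{n_2}{n_2}$ has values in $T$. Also
$\ip{dA_1}{A_1}=0$ and $\ip{dA_1}{A_2}\equiv0$, while $\ip{dA_1}{n_2}$
differs from $X\rho$ by a multiple of $\rho$. Therefore
\begin{equation}\label{eq:obs8}
d\alpha_1\equiv\frac{X\rho\wedge\rho}{\ip{n_2}{n_2}}
\pmod{\alpha_1,\alpha_2,X\alpha_1,Y\alpha_1}.
\end{equation}

Let $j$ be essential, and let $\eta,\zeta$ be the linear factors
belonging to $X,Y$. Suppose the $j$-parts of $\alpha_1,\alpha_2$ are not
both zero. By the last relation of (\ref{eq:al}), they have the same
order $o$, and their symbols are $\eta R$ and $-\zeta R$ for some
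polynomial $R\ne0$. Form $\mathcal I$ for $\nu=\alpha_1$. It contains
$\alpha_1,\alpha_2,X\alpha_1,Y\alpha_1$. The form $\rho$ has order $o+1$
and symbol $-\zeta^2R$, which is not divisible by $\eta R$, and $X\rho$
has order $o+2$. These two are independent modulo $\mathcal I$, so
(\ref{eq:obs8}) contradicts Lemma \ref{le:order}(i).

Thus $\alpha_1,\alpha_2,X\alpha_1,\rho$ have zero $j$-part. They span the
forms $\ip{N}{dM}$ with $N\in T^\perp$, and $\delta\lambda$ is one of
these. This proves (A).

\emph{Proof of} (B). Let the Hessian of $\Lambda$ at the origin be close
to that of $s^2+t^2$, and put $\lambda=\Lambda$. By the
Cauchy--Kovalevskaya theorem, solve
\[
\lambda_{ss}\lambda^*_{tt}-2\lambda_{st}\lambda^*_{st}
+\lambda_{tt}\lambda^*_{ss}=0
\]
with $\lambda^*_{tt}=0$ and $\lambda^*_{st}=1$ at the origin. The two
Hessians are then non-degenerate and have no common factor. The equation
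is the integrability condition for
\[
s^*_s=-\lambda_s\lambda^*_s,\qquad t^*_t=-\lambda_t\lambda^*_t,\qquad
s^*_t+t^*_s=-\lambda_s\lambda^*_t-\lambda_t\lambda^*_s,
\]
so we obtain a totally isotropic surface $M(s,t)$.

Apply Theorem \ref{th:eight}(d) with $(s_1,s_2)=(s,t)$ and $c_0=0$. We
have $B_{ab}=\pa_a\pa_bM\wedge\gamma_1\wedge\gamma_2$, and
$\gamma_1\wedge\gamma_2$ is a null vector of $T^\perp\setminus T$. So $B$
is a non-zero multiple of $\Hess\lambda$ or of $\Hess\lambda^*$. For
$C\ne0$, Equation (\ref{eq:conic}) is therefore a smooth conic. Let $s_3$
parametrize it, and choose $y^0$ so that the second condition of
$\mathcal O$ holds.

Use $k,v,v'$ as in (\ref{eq:star}), and put
$V=\spn(\theta,\gamma_1,\gamma_2)$. Then $\pa_vc\in V$ and
$\pa_{v'}c\notin V$. By the choice of $dC$ at the origin we arrange that
$\pa_vc\notin\spn(\theta,k)$. Modulo $k$, the vector $K_v$ is $\pa_vc$
plus a fixed non-zero multiple of $p(k)\theta$. For fixed $p(k)$, the
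vector $K_{v'}$ ranges over $\pa_{v'}c+V$ modulo $k$. Hence
$K_1,K_2,K_3$ are independent, and their annihilator $\CC\xi$ fills an
open part of the hyperplane $k^\perp\subset P$. As $s_3$ varies, it fills
an open part of $P$. Adding $z$ times a suitable constant vector to $c$
makes $K_0,\dots,K_3$ independent, and we obtain a solution.

The tangent space of the cone over the Gauss image contains $P$.
Differentiation in $s,t$ adds two more directions, because
$\omega_1\xi,\omega_2\xi$ are independent when $\xi(\theta)\ne0$. So $S$
has rank $5$. The invariant subspace $P/\CC\xi$ is then $\ker S^3$, and
the ruling is canonical.
\end{proof}

Theorem \ref{th:six} and Propositions \ref{pr:no7} and \ref{pr:no8}
together give our main result.

\begin{theorem}\label{th:main}
A complete hierarchy of Weierstrass representations up to dimension $n$
exists if and only if $n\le6$. For $n\le6$ it is given by the formulae
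$(\mathrm I_3),\dots,(\mathrm I_6)$, $(\mathrm{II}_5)$ and
$(\mathrm{II}_6)$. Neither $\RR^7$ nor $\RR^8$ has a complete Weierstrass
representation.
\end{theorem}

\section{Harmonic morphisms on spheres}\label{sec:sph}

Harmonic morphisms on domains of $S^{n-1}$ correspond to solutions of
(\ref{eq:hm}) which are homogeneous of degree $0$ \cite[\S2]{BW}. We
define a complete Weierstrass representation on $S^{n-1}$ by restricting
Definition \ref{de:W} to these solutions, and to formulae which produce
only such functions.

\begin{theorem}\label{th:sphere}
For $n\le6$, the following formulae, composed with orthogonal maps, form
a complete Weierstrass representation on $S^{n-1}$:

\emph{(a)} $(\mathrm I_n)$ with
$\Psi=w^m-w^1g(w^2/w^1,\dots,w^{m-1}/w^1,z)$, or with $\Psi=w$ if $m=1$;

\emph{(b)} $(\mathrm{II}_5)$ with $c=0$;

\emph{(c)} $(\mathrm{II}_6)$ with $\gamma=0$ and $\Psi$ a linear form in
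$w$.

There is no complete Weierstrass representation on $S^6$.
\end{theorem}

\begin{proof}
The listed formulae produce homogeneous functions. Conversely, take a
ruling with $P$ constant along rays, and follow the proof of Theorem
\ref{th:six}. In case $(\mathrm I_n)$ each hypersurface
$\Psi(\cdot,z)=0$ is a cone, which gives (a) after a permutation of the
$w^i$. In the other two cases $z$ and $s$ are constant along rays, while
$w$ has degree one. For $(\mathrm{II}_5)$ this forces $c=0$. For
$(\mathrm{II}_6)$ it forces $\gamma=0$, and the curve traced by $c$ lies
on a line through the origin.

For $S^6$ we adapt Proposition \ref{pr:no7}. Work where $\ip xx\ne0$.
Since $(\Hess\phi)x=-\xi$, the position vector gives a non-null vector of
$\ker S$. So $S$ has rank at most $3$, with equality exactly for type
$(4,1)$. Replace ``rank $4$'' by ``rank $3$'' in $\mathcal O$. The ruling
is again canonical, and the proof of (A) is unchanged.

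For (B), use the same $\beta$ and $M$, with $c=0$. Then
$\ip xx=\tau^2/4$ and $K_1=\tau b$. As $p$ varies, $\xi$ fills an open
part of the plane $b^\perp\subset P$. We have $\pa_1w=-\tau b$, and $b$
changes direction with $s_1$. So differentiating a generic section of
$b^\perp$ in $s_1$ supplies the rest of $P$. Differentiation in $s_2$
again gives a vector outside $P^\perp$. Hence $S$ has rank $3$. The plane
$P/\CC\xi$ is isotropic and $S$-invariant, so it lies in
$\ker S^2=\spn(a_0,a_1,d)$ and equals $\spn(a_0,a_1)$. Thus the ruling is
canonical.

Finally, a complex dilation changes none of $s,t,\lambda$, so we may take
the base point with $\ip xx=1$. A complex rotation moves it to the real
sphere. The proof of Lemma \ref{le:baire} now applies, with rotations in
place of isometries.
\end{proof}

\end{document}
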